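\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\sm}{\setminus}
\newcommand{\Tp}{T_p+{\bf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Factorial Growth of Pattern-Avoiding Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brightwell, Grable and Pr\"omel asked for which posets $Q$ the number of $Q$-avoiding posets on $n$ points is $n^{O(n)}$. We answer this question for every $Q$ except five posets on six or seven points and their duals. Outside these cases, the growth is factorial exactly when $Q$ or its dual embeds in a double star with one added isolated point, and otherwise it is at least $2^{n^{1+\varepsilon}}$. The proof combines several structural results with an encoding argument. We also determine the factorial exponent up to an absolute constant factor.
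\end{abstract}

\section{Introduction}\label{sec:intro}

Many familiar classes of posets are defined by a single forbidden induced subposet. Examples are the series-parallel posets \cite{stanley}, the interval orders \cite{BCDK}, the posets of bounded width \cite{BG} and the $({\bf 3+1})$-avoiding posets. The first three classes have $n^{O(n)}$ members on $n$ points, while the last is far larger. Lewis and Zhang \cite{LZ} counted its graded members by decomposing them into bipartite graphs, and Guay-Paquet, Morales and Rowland \cite{GMR} removed the hypothesis of gradedness. In both cases the growth is governed by the posets of height $2$.

It is natural to ask what happens for an arbitrary pattern $Q$. Let $f_Q(n)$ be the number of $Q$-avoiding posets on $n$ labeled points. Brightwell, Grable and Pr\"omel \cite{BGP} showed that $f_Q(n)=2^{n^2/4+o(n^2)}$ if $Q$ has height at least $3$, and that $f_Q(n)=2^{o(n^2)}$ otherwise. They also showed that $f_Q(n)\le n!\,c^n$ for some $c$ only for antichains and ten small posets, and they took up the question of which $Q$ satisfy $f_Q(n)=n^{O(n)}$. To our knowledge this question has remained open. Its analogue for bipartite graphs was settled by Allen \cite{allen} apart from the seven-vertex path, which was treated by Lozin and Zamaraev \cite{LoZa}. A bound for bipartite graphs transfers to graded posets, which are determined by the graphs between consecutive ranks. It does not transfer in this way to general posets, where an element may cover elements at many different heights.

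In this paper we answer the question for all but finitely many patterns, and in particular for every pattern with at least eight elements. The \textbf{double star} $T_p$ is the poset with two maximal elements and $2p+1$ minimal elements, of which one lies below both maximal elements, $p$ lie below only the first, and $p$ lie below only the second. Adding an isolated point gives $\Tp$. Call $Q$ \textbf{starlike} if $Q$ or its dual is an induced subposet of some $\Tp$. We prove that if $Q$ has $q\ge 8$ elements and is not an antichain, then for large $n$
\[
\begin{array}{cl}
n^{(q/16-o(1))n}\le f_Q(n)\le n^{Cqn} & \text{if $Q$ is starlike,}\\[1ex]
f_Q(n)\ge 2^{n^{1+\varepsilon}} & \text{otherwise,}
\end{array}
\]
where $C$ is an absolute constant and $\varepsilon=\varepsilon(Q)>0$. Thus the posets of height $2$ again decide the matter, and no such pattern has an intermediate rate of growth such as $2^{n\log^2 n}$. The lower bounds use standard constructions; the new result is the upper bound. Five small patterns, listed in Section~\ref{sec:asymptotics}, and their duals remain undecided.

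The argument is organized as follows. Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:local} translates avoidance of $\Tp$ into a condition on pairs of down-sets. The structural work is in Section~\ref{sec:simplifications}. In Section~\ref{sec:slicing} we use a maximal chain to cut a poset into \emph{slices}, on which its down-sets form \emph{tame} families. In Section~\ref{sec:scheduling} we show that a tame family can be listed in an order that respects approximate inclusion. In Section~\ref{sec:heirs} we show that each member of the family is either easy to describe from its predecessors or belongs to a forest in which it is nearly contained in all of its ancestors.

In Section~\ref{sec:forests} we encode such forests, using an inequality that comes from randomized binary search. Section~\ref{sec:climax} reassembles the pieces into the upper bound, and Section~\ref{sec:asymptotics} adds the lower bounds and gives the classification.

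\section{Preliminaries}\label{sec:prelim}

All posets are finite, and subsets carry the induced order. A poset \textbf{avoids} $Q$ if none of its subsets is isomorphic to $Q$. The \textbf{dual} of a poset is obtained by reversing its order. The \textbf{height} of a poset is the largest size of a chain, and the \textbf{width} $w(S)$ of a subset $S$ is the largest size of an antichain in $S$. We have $w(S\cup S')\le w(S)+w(S')$. Throughout, $p$ is a positive integer, and a \textbf{$p$-antichain} is an antichain with $p$ elements.

We write $\max S$ and $\min S$ for the sets of maximal and minimal elements of $S$. We write $D[S]$ for the set of elements weakly below some element of $S$, and $U[S]$ for the set of those weakly above some element of $S$. For a single element $a$, put $D[a]=D[\{a\}]$ and $D(a)=D[a]\sm\{a\}$. A set $x$ is a \textbf{down-set} if $D[x]=x$. If $x$ and $y$ are down-sets, then no element of $x\sm y$ is comparable to an element of $y\sm x$, and
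\begin{equation}\label{eq:thin}
x\cap y=y\sm U[\min(y\sm x)],\qquad x\sm y=D[\max(x\sm y)]\sm y .
\end{equation}
So a difference of small width can be specified by naming a few elements.

A $p$-antichain $Z\subseteq S$ is \textbf{low} in $S$ if $w(S\cap D[Z])=p$, and \textbf{high} in $S$ if $w(S\cap U[Z])=p$. Both kinds exist whenever $w(S)\ge p$. To find a low one, take a $p$-antichain in the shortest initial segment of width $p$ of a linear extension of $S$; the other case is dual.

We count objects by \textbf{describing} them with strings of bits, from which a fixed procedure, the \textbf{decoder}, recovers them. The decoder knows $p$, and it always knows how many bits to read next, so descriptions may be concatenated. Fewer than $2^{b+1}$ objects have descriptions of at most $b$ bits. Naming at most $k$ items from a known set of size $N\ge2$ takes $O(k\log N)$ bits. Until Section~\ref{sec:asymptotics}, all implied constants are absolute.

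\section{Local Conditions}\label{sec:local}

In this section we express avoidance in terms of down-sets, and show that it forces each down-set $D(u)$ to have a simple form on one side of each $D(v)$.

Let $x$ and $y$ be down-sets of a poset $A$. A \textbf{clash} between $x$ and $y$ is an antichain consisting of $p$ elements of $x\sm y$, $p$ elements of $y\sm x$ and one element of $x\cap y$. A \textbf{full clash} is an antichain consisting of a clash and one element outside $x\cup y$. A family of down-sets is \textbf{tame} if no two of its members have a clash. Families are indexed, so distinct members may be equal as sets.

Suppose that $Z\subseteq x\sm y$ and $Z'\subseteq y\sm x$ are $p$-antichains. Then $Z\cup Z'$ is an antichain, and no element of $x\cap y$ lies above any of its elements. Hence, if $x$ and $y$ have no clash,
\begin{equation}\label{eq:clash}
x\cap y\subseteq D[Z\cup Z'].
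\end{equation}
In the same way, if they have no full clash, then
\begin{equation}\label{eq:full}
x\cap y\subseteq D[Z\cup Z'\cup\{d\}]\quad\text{for every } d\notin x\cup y\cup U[Z\cup Z'].
\end{equation}

\begin{prop}\label{prop:local}
If $P$ avoids $\Tp$ and $u,v\in P$, then $D(u)$ and $D(v)$ have no full clash.
\end{prop}
\begin{proof}
Suppose that they have one. Neither of $D(u)$, $D(v)$ contains the other, so $u$ and $v$ are incomparable. Each of $u$ and $v$ is strictly above some element of the full clash, and therefore weakly below none. So $u$, $v$ and the full clash form a copy of $\Tp$.
\end{proof}

Call a subset of $A$ \textbf{elementary} if it has the form $D[Z_1]\sm U[Z_2]$, or is the complement of a set $U[Z_1]\sm D[Z_2]$, where $|Z_1|,|Z_2|\le 3p$. Two sets \textbf{agree on} $S$ if they have the same intersection with $S$.

\begin{theorem}\label{thm:one side}
Let $P$ avoid $\Tp$, let $A$ be a down-set of $P$, and let $x=D(u)\cap A$ and $y=D(v)\cap A$ for some $u,v\in P$. Then $x$ agrees with an elementary subset of $A$ either on $y$ or on $A\sm y$.
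\end{theorem}
\begin{proof}
We work inside $A$. If $w(y\sm x)<p$ or $w(x\sm y)<p$, the result follows from \eqref{eq:thin}. Otherwise choose $p$-antichains $Z$ high in $x\sm y$ and $Z'$ low in $y\sm x$, and put $V=U[Z\cup Z']$.

Suppose first that $A=x\cup y\cup V$. The set $V\cap x=U[Z]\cap(x\sm y)$ has width $p$. On $A\sm y$, the complement of $x$ agrees with $V\sm x=V\sm D[\max(V\cap x)]$, as required.

Now suppose that there is an element $d\notin x\cup y\cup V$. By \eqref{eq:full},
\begin{equation}\label{eq:under d}
x\cap y\subseteq D[Z\cup Z']\cup\bigl(x\cap D(d)\bigr).
\end{equation}
Let $S=D(d)\sm(x\cup D[Z'])$. Put $Z''=\{d\}$ if $w(S)<p$, and otherwise let $Z''$ be a low $p$-antichain in $S$. Let $G=D[Z\cup Z'\cup Z'']$. The set $G\sm x$ is covered by $D[Z']\sm x$, which has width $p$, together with $S\cup\{d\}$ in the first case and $S\cap D[Z'']$ in the second. So $w(G\sm x)\le 2p$.

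We claim that $x\cap y\subseteq G$. In the first case this follows from \eqref{eq:under d}. In the second case we have $Z\subseteq x\sm D(d)$ and $Z''\subseteq D(d)\sm x$, and any $z'\in Z'$ lies outside $x\cup D(d)\cup U[Z\cup Z'']$. Applying \eqref{eq:full} to $x$ and $D(d)$ gives $x\cap D(d)\subseteq D[Z\cup Z''\cup\{z'\}]\subseteq G$, and the claim again follows from \eqref{eq:under d}. Therefore $x$ agrees on $y$ with $G\cap x=G\sm U[\min(G\sm x)]$, which is elementary.
\end{proof}

\section{Simplifications}\label{sec:simplifications}

In this section we pass from posets to tame families, and then from tame families to forests of nearly nested sets.

\subsection{Slicing}\label{sec:slicing}

Let $P$ be a nonempty poset avoiding $\Tp$, and fix a maximal chain $d_1<\dots<d_m$. Put $P_j=D(d_{j+1})$ for $0\le j<m$ and $P_m=P$, so that $\emptyset=P_0\subset P_1\subset\dots\subset P_m$ are down-sets. The \textbf{slices} of $P$ are the sets $B_j=P_j\sm P_{j-1}$ for $1\le j\le m$.

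\begin{prop}\label{prop:slicing}
The slices have the following properties.
\begin{enumerate}[(a)]
\item The sets $D(u)\cap B_j$, for $u\not>d_j$, form a tame family in $B_j$. Every $u\in B_j$ satisfies $u\not>d_j$.
\item The sets $B_j\sm D(u)$, for $u>d_j$, form a tame family in the dual of $B_j$.
\item If $u\in B_i$ with $i\ge2$, there is an index $j=j(u)$ with $1\le j<i$ such that $D(u)$ agrees with one elementary subset of $P_{i-1}$ on $P_{j-1}$, and with another on $P_{i-1}\sm P_j$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $d_j\in B_j$. No element of $B_j$ is strictly below $d_j$, by definition, and none is strictly above it, by maximality of the chain. Thus $d_j$ is isolated in $B_j$. Adding $d_j$ to a clash in the family (a) gives a full clash between two sets $D(u)$ and $D(v)$, with $d_j$ in neither. Adding it to a clash in the family (b) gives a full clash with $d_j$ in both. Each contradicts Proposition~\ref{prop:local}.

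For (c), let $A=P_{i-1}$, and take the least $j\ge1$ such that $D(u)$ agrees with an elementary subset of $A$ on $A\sm P_j$. The value $i-1$ qualifies, so $j<i$. If $j=1$ then $P_{j-1}$ is empty. If $j>1$, apply Theorem~\ref{thm:one side} with $y=D(d_j)=P_{j-1}$ and use the minimality of $j$.
\end{proof}

Thus, apart from two elementary sets, each element contributes to at most two tame families: one on its own slice and one on a lower slice.

\subsection{Scheduling}\label{sec:scheduling}

Let $\FF$ be a tame family in a poset $A$. For $x,y\in\FF$, write $x\to y$ if $x\subsetneq y$, or if $w(x\sm y)\le p$ and $w(y\sm x)\ge5p$. A \textbf{schedule} is a linear order on $\FF$ in which $x$ is earlier than $y$ whenever $x\to y$.

\begin{prop}\label{prop:schedule}
Every tame family has a schedule.
\end{prop}
\begin{proof}
We show by induction on $t$ that $y_0\to y_1\to\dots\to y_t$ implies $w(y_0\sm y_t)<2p$. This is clear if $t=0$, and it follows from the inductive hypothesis if $y_0\subseteq y_1$. So we may assume that $y_1\sm y_0$ contains an antichain $W'$ of size $5p$.

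Suppose that $y_0\sm y_t$ contains an antichain $W$ of size $2p$, and let $j$ be least with $|W\sm y_j|\ge p$. Since $w(y_{j-1}\sm y_j)\le p$, we have $|W\sm y_j|<2p$, so there is some $c\in W\cap y_j$. Let $Z$ consist of $p$ elements of $W\sm y_j$. By induction, each of $y_j$ and $y_t$ misses fewer than $2p$ elements of $W'$, so there is a $p$-antichain $Z'\subseteq W'\cap y_j\cap y_t$. Now $c\notin D[Z]$ because $W$ is an antichain, and $c\notin D[Z']$ because $c\notin y_t$. This contradicts \eqref{eq:clash} for $y_0$ and $y_j$, and completes the induction.

A directed cycle would contain an arrow $y_t\to y_0$ that is not an inclusion, and then $w(y_0\sm y_t)\ge5p$. So there is no directed cycle, and a schedule exists.
\end{proof}

Fix a schedule, and let $A_x$ be the union of $x$ and all earlier members. The decoder will recover the members in the order of the schedule, possibly without knowing the whole order on $A$. The next definition records how much it needs to know.

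\begin{defn}\label{defn:view}
A \textbf{view} for $x\in\FF$ is a down-set $K_x\supseteq A_x$ that contains every $a\in A$ with $w(D(a)\sm x)\le p$ and $w(x\sm D(a))\ge5p$.
\end{defn}

The whole of $A$ is always a view. If $\FF$ is the family $(D(a))_{a\in A}$, then
\begin{equation}\label{eq:own view}
K_{D(u)}=\{a\in A: D(a)\text{ is earlier than }D(u)\}
\end{equation}
is also a view. Indeed, $a<b$ implies $D(a)\to D(b)$, so this set is a down-set containing $A_{D(u)}$, and the two inequalities in Definition~\ref{defn:view} imply $D(a)\to D(u)$.

\subsection{Guesses and heirs}\label{sec:heirs}

Fix a view for each member of $\FF$. A \textbf{$k$-guess} for $x$ is a set $G$ with $w(G\sm x)\le k$ that is a union of at most $k$ sets, each of which is either a member earlier than $x$ or a set $D[a]$ with $a\in K_x$. For $S\subseteq A$, let $\kappa_x(S)$ be the least $k\ge0$ such that some $k$-guess for $x$ contains $S\cap\max x$. The function $\kappa_x$ is monotone, and
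\[
\kappa_x(S\cup S')\le\kappa_x(S)+\kappa_x(S'),\qquad \kappa_x(S)\le w(S\cap x).
\]
The second inequality comes from the guess $D[S\cap\max x]$. We use both inequalities freely.

Write $x\preceq y$ if $w(x\sm y)<5p$. Call $x$ \textbf{rigid} if $\kappa_x(A)>26p$. Members that are not rigid will be easy to describe, so our aim is to organize the rigid ones.

\begin{prop}\label{prop:guess}
Let $x,y,z\in\FF$.
\begin{enumerate}[(a)]
\item If $x\not\preceq y$, then $\kappa_x(y)\le p$.
\item If $y$ is earlier than $x$, then $\kappa_x(y)\le5p$.
\item If $x$ is rigid and $x\preceq y\preceq z$, then $x\preceq z$.
\item If $x$ is earlier than $y$ and $\max x\cap\max y\neq\emptyset$, then $x\preceq y$.
\end{enumerate}
\end{prop}
\begin{proof}
We begin with an observation. Suppose that $Z\subseteq x\sm y$ and $Z'\subseteq y\sm x$ are $p$-antichains, with $Z'$ low. No element of $y\cap\max x$ lies in $D[Z]$, so $y\cap\max x\subseteq D[Z']$ by \eqref{eq:clash}. Also $w(D[Z']\sm x)=p$. Hence $\kappa_x(y)\le p$, provided that $Z'\subseteq K_x$.

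(a) If $w(y\sm x)<p$, then $y\to x$, and $y$ is itself a $p$-guess. Otherwise choose $Z$ and $Z'$ as above. Each $a\in Z'$ has $D(a)\subseteq D[Z']\subseteq y$, so $a\in K_x$ by Definition~\ref{defn:view}, and the observation applies.

(b) If $w(y\sm x)<5p$, then $y$ is a $5p$-guess. Otherwise $w(x\sm y)>p$, since $x\to y$ fails. The observation applies because $y\subseteq K_x$.

(c) If $x\not\preceq z$, then (a) gives $\kappa_x(A)\le\kappa_x(z)+w(x\sm z)\le p+10p$, contrary to rigidity.

(d) If both $x\sm y$ and $y\sm x$ had width at least $p$, a common maximal element would violate \eqref{eq:clash}. So $x\not\preceq y$ would imply $y\to x$, contrary to the schedule.
\end{proof}

The next result says that the members that nearly contain a rigid member $x$ are nearly nested on $A_x$.

\begin{prop}\label{prop:nested}
Suppose that $x$ is rigid, $x\preceq y$ and $x\preceq y'$. Then one of $A_x\cap(y\sm y')$ and $A_x\cap(y'\sm y)$ has width less than $3p$.
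\end{prop}
\begin{proof}
Suppose that these sets contain antichains $Z$ and $Z'$, respectively, of size $3p$. By \eqref{eq:clash}, each element of $y\cap y'\cap\max x$ lies below all but at most $p-1$ elements of $Z$, or below all but at most $p-1$ elements of $Z'$. Let $E$ and $E'$ be the sets of elements of these two kinds. We will show that $\kappa_x(E)\le8p$. By symmetry the same holds for $E'$, and then
\[
\kappa_x(A)\le w(x\sm y)+w(x\sm y')+16p\le26p,
\]
contrary to rigidity.

We may assume that $E$ is nonempty. If $t\in Z$ lies above an element $c$ of $E$, then $t\ne c$ because $t\notin y'$, and so $t\notin x$. Since $t\in A_x$, it belongs to a member $y_t$ earlier than $x$. Among these $t$, choose one, say $s$, that maximizes $|E\cap y_s|$, and fix $c_0\in E\cap y_s$. If $t\in Z$ lies above $c_0$, then $|E\cap(y_t\sm y_s)|<p$. For otherwise $|E\cap(y_s\sm y_t)|\ge p$ as well, and since $c_0\in y_s\cap y_t$, the antichain $E$ would contain a clash between $y_s$ and $y_t$.

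Now count the pairs $(c,t)$ in which $c\in E\sm y_s$ and $t\in Z$ lies above both $c$ and $c_0$. Each $c$ is in at least $3p-2(p-1)>p$ pairs, and each $t$ is in fewer than $p$. So $|E\sm y_s|\le3p$, and Proposition~\ref{prop:guess}(b) gives $\kappa_x(E)\le\kappa_x(y_s)+3p\le8p$.
\end{proof}

\begin{defn}
Let $x$ and $y$ be rigid. We call $y$ an \textbf{heir} of $x$ if $y$ is later than $x$, $x\preceq y$, and $\kappa_y(A_x)>8p$.
\end{defn}

\begin{prop}\label{prop:heirs}
If $y$ and $y'$ are heirs of $x$ and $y$ is earlier than $y'$, then $y'$ is an heir of $y$.
\end{prop}
\begin{proof}
We have $\kappa_{y'}(A_x)>8p$ and $\kappa_{y'}(y)\le5p$, so $w(A_x\cap(y'\sm y))>3p$. By Proposition~\ref{prop:nested}, $w(A_x\cap(y\sm y'))<3p$. Since $\kappa_y(A_x)>8p$, it follows that $\kappa_y(y')>5p$, and so $y\preceq y'$ by Proposition~\ref{prop:guess}(a). Finally, $A_x\subseteq A_y$ gives $\kappa_{y'}(A_y)>8p$.
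\end{proof}

Make the rigid members into a rooted forest by taking the parent of $x$ to be its earliest heir, if it has one. We use ``ancestor'' and ``descendant'' in the strict sense. If $a\in A$ is maximal in some rigid member, the earliest such member is the \textbf{home} of $a$, and the path from the home to its root is the \textbf{line} of $a$. Let $R_x$ be the set of elements whose lines contain $x$. Each element belongs to its home, so $R_x\subseteq A_x$.

\begin{theorem}\label{thm:forest}
Let $y$ be rigid.
\begin{enumerate}[(a)]
\item Every descendant $x$ of $y$ is earlier than $y$ and satisfies $w(x\sm y)<5p$.
\item Some $8p$-guess for $y$ contains $(\max y)\sm R_y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Proposition~\ref{prop:guess}(c). By Proposition~\ref{prop:heirs}, an heir of $x$ is either the parent of $x$ or an heir of that parent. By induction, every heir is an ancestor.

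Let $E=(\max y)\sm R_y$, which we may assume is nonempty. Every element of $E$ has a home earlier than $y$. Let $x$ be the latest of these homes. Then $E\subseteq A_x$, and $x\preceq y$ by Proposition~\ref{prop:guess}(d). But $y$ is not an ancestor of $x$, so it is not an heir of $x$. Hence $\kappa_y(E)\le\kappa_y(A_x)\le8p$.
\end{proof}

It remains to describe the sets $y\cap R_y$.

\section{Forests}\label{sec:forests}

We keep the notation of the preceding section and fix an integer $N\ge\max(|A|,|\FF|,2)$. If the members along a line were truly nested, it would suffice to say where each element enters them. In fact an element may enter and leave many times. We describe the members by repeated bisection, and we control the repeated entries with the following inequality.

\begin{prop}\label{prop:kraft}
Let $e_1\cdots e_r$ be a word of zeros and ones. For each \textbf{ascent}, that is, each $i$ with $e_i=0$ and $e_{i+1}=1$, put
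\[
q_i=\prod_{j<i,\ e_j=1}\Bigl(1-\frac1{i-j+1}\Bigr)\prod_{j>i+1,\ e_j=0}\Bigl(1-\frac1{j-i}\Bigr).
\]
Then the sum of the $q_i$ over all ascents is at most $1$.
\end{prop}
\begin{proof}
Give the positions independent uniform labels in $[0,1]$. Call $j\le i$ a left record for $i$ if it has the least label among $j,\dots,i$, and call $j>i$ a right record for $i$ if it has the least label among $i+1,\dots,j$. These events have probabilities $1/(i-j+1)$ and $1/(j-i)$. For fixed $i$ they are mutually independent, by the classical independence of records \cite{renyi}. So $q_i$ is the probability that all left records for $i$ carry $0$ and all right records for $i$ carry $1$.

If $i<i'$, the position of least label among $i+1,\dots,i'$ is a right record for $i$ and a left record for $i'$. So the events attached to distinct ascents are disjoint.
\end{proof}

We next assign levels to the members of the forest, much as in a skip list \cite{pugh}. Let $H=\lceil\log_2N\rceil$, and let $\delta(x)$ be the distance from $x$ to its root. Given $s\in\{1,\dots,2^H\}$, the \textbf{level} $\nu(x)$ is the largest $h\le H$ such that $2^h$ divides $\delta(x)+s$. The average of $\nu(x)$ over $s$ is less than $1$. So we may fix $s$ such that the sets $V_h=\{x:\nu(x)\ge h\}$ satisfy
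\begin{equation}\label{eq:levels}
\sum_{h=1}^H|V_h|\le N.
\end{equation}
Write $x^{(j)}$ for the ancestor of $x$ at distance $j$, and interpret $x^{(j)}$ as the set $A$ if there is no such ancestor. For $1\le h\le H$ and $x\in V_h$, define the \textbf{gap}
\[
S_h(x)=R_x\cap\bigl(x^{(2^h)}\sm x\bigr).
\]
Let $\alpha(S)$ be the number of antichains of $S$, which is also the number of its down-sets.

\begin{prop}\label{prop:gaps}
For $1\le h\le H$, we have
\[
\sum_{x\in V_h}\ln\alpha(S_h(x))\le N+10p\,|V_h|\ln(N+1).
\]
\end{prop}
\begin{proof}
Put $g=2^h$. Given an element $a$ with a home, list the members of $V_h$ on its line as $x_1,\dots,x_r$, moving towards the root, and put $x_{r+1}=A$. Then $x_{i+1}=x_i^{(g)}$ for $1\le i\le r$. Form the word of length $r+1$ in which $e_j=1$ exactly when $a\in x_j$. We have $a\in S_h(x)$ if and only if $x=x_i$ for an ascent $i$, and in that case we put $q(a,x)=q_i$. By Proposition~\ref{prop:kraft}, the sum of all the numbers $q(a,x)$ is at most $N$.

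Fix $x\in V_h$. For $a\in S_h(x)$, the number $-\ln q(a,x)$ is a sum of terms $\ln(1+1/d)$ of two kinds. There is one term for each descendant $y\in V_h$ of $x$, at distance $dg$, that is on the line of $a$ and contains $a$. There is also one term for each $d\ge1$ with $a\notin x^{((d+1)g)}$, and such $d$ are at most $N$. In the first case $a\in y\sm x$, and in the second $a\in x^{(g)}\sm x^{((d+1)g)}$. By Theorem~\ref{thm:forest}(a), a given $y$ of the first kind, or a given $d$ of the second, arises for fewer than $5p$ elements of any antichain $Z\subseteq S_h(x)$. Therefore
\[
\prod_{a\in Z}q(a,x)\ge e^{-5p\lambda(x)},\qquad\text{where}\quad
\lambda(x)=\ln(N+1)+\sum_y\ln\Bigl(1+\frac{g}{\delta(y)-\delta(x)}\Bigr)
\]
and the sum runs over the descendants $y\in V_h$ of $x$. Summing over all antichains $Z$ gives
\[
\alpha(S_h(x))\le e^{5p\lambda(x)}\prod_{a\in S_h(x)}\bigl(1+q(a,x)\bigr)\le\exp\Bigl(5p\lambda(x)+\sum_{a\in S_h(x)}q(a,x)\Bigr).
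\]
Each $y$ has at most one ancestor at each distance, so $\sum_{x\in V_h}\lambda(x)\le2|V_h|\ln(N+1)$. The result follows by taking logarithms and summing over $x$.
\end{proof}

In the next two results, the decoder knows the underlying set of $A$ and the index set of $\FF$. It passes through $\FF$ in the order of the schedule, and on reaching $x$ it is given the poset $K_x$.

\begin{theorem}\label{thm:encode forest}
There is a description of $O(pN\log N)$ bits from which the decoder, on reaching any rigid member $x$, can determine $x\cap R_x$.
\end{theorem}
\begin{proof}
The description begins with a header giving the schedule, the forest, the homes and $s$. The header also says whether $a\in y$, for every $a$ and every $y$ on its line at distance less than $2^{\nu(y)}$ from its home. For each $a$ there is at most one such $y$ of each level, so the header has $O(N\log N)$ bits.

On reaching a rigid member $x$, the decoder will read descriptions of the \textbf{pieces}
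\[
\pi(x,h)=R_x\cap x^{(2^{h-1})},\qquad h=\nu(x),\ \nu(x)-1,\ \dots,\ 1,
\]
in this order. We first check what it knows before doing so.

Let $y$ be a member of level $\ell$ on the line of $a$, and suppose that the header does not say whether $a\in y$. Then the line contains a descendant $z$ of $y$ at distance $2^\ell$. All distances are less than $2^H$, so $\ell<H$, and hence $\nu(z)>\ell$. The piece $\pi(z,\ell+1)=R_z\cap y$ then says whether $a\in y$.

Taking $y=x$, we see that $x\cap R_x$ is known from the header and the pieces of earlier members. The same is true of $y\cap R_x$ for $y=x^{(2^{\nu(x)})}$. This is trivial if that ancestor does not exist. If it does, its level $\ell$ exceeds $\nu(x)$, so for $a\in R_x$ the member $z$ above is a descendant of $x$.

Consequently, when the decoder comes to the piece $y_1=\pi(x,h)$, it knows $y_0=R_x\cap x$ and $y_2=R_x\cap x^{(2^h)}$. It also knows the order on $R_x\subseteq K_x$. The sets $y_0,y_1,y_2$ are down-sets of $R_x$, and both $y_0\sm y_1$ and $y_1\sm y_2$ have width less than $5p$. By \eqref{eq:thin}, we can describe $y_1\cap y_0$ and $y_1\sm y_2$ with $O(p\log N)$ bits. The rest of $y_1$ is a down-set of the known poset $y_2\sm y_0=S_h(x)$, and takes $\lceil\log_2\alpha(S_h(x))\rceil$ bits.

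By \eqref{eq:levels} there are at most $N$ pieces. By Proposition~\ref{prop:gaps} and \eqref{eq:levels}, their descriptions have total length $O(pN\log N+NH)=O(pN\log N)$.
\end{proof}

\section{Posets Avoiding a Double Star}\label{sec:climax}

We now retrace the steps of Section~\ref{sec:simplifications}, describing first tame families and then posets.

\begin{prop}\label{prop:encode family}
There is a description of $O(pN\log N)$ bits from which the decoder, on reaching any member $x$ of $\FF$, can determine $x$.
\end{prop}
\begin{proof}
We add one guess $G$ for each member $x$ to the description of Theorem~\ref{thm:encode forest}. If $x$ is not rigid, take a $26p$-guess containing $\max x$; then $x=G\cap x$. If $x$ is rigid, take the guess of Theorem~\ref{thm:forest}(b); then
\[
x=(G\cap x)\cup D[x\cap R_x].
\]
In either case $G\subseteq K_x$. The decoder finds $G$ from the names of its $O(p)$ constituents, and it finds $G\cap x$ from the $O(p)$ elements of $\min(G\sm x)$, by \eqref{eq:thin}.
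\end{proof}

\begin{cor}\label{cor:tame}
The following can be described with $O(pN\log N)$ bits:
\begin{enumerate}[(a)]
\item a tame family with at most $N$ members in a known poset with at most $N$ elements;
\item a poset on a known set of at most $N$ elements whose down-sets $D(a)$ form a tame family.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), take every view to be $A$. For (b), use the views \eqref{eq:own view}. The decoder can compute these for itself: the schedule determines the set $K_{D(u)}$, and the members already recovered determine its order.
\end{proof}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that $f_{\Tp}(n)\le n^{Cpn}$ for all positive integers $p$ and $n$.
\end{theorem}
\begin{proof}
We may assume that $n\ge2$. Let $P$ be a poset on $\{1,\dots,n\}$ avoiding $\Tp$, and use the notation of Proposition~\ref{prop:slicing}. We describe $P$ in four stages.

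First we give the slices as sets and, for each $u\notin B_1$, the index $j(u)$ and whether $u>d_{j(u)}$. This takes $O(n\log n)$ bits.

Second we give the order on each slice. By Proposition~\ref{prop:slicing}(a) and Corollary~\ref{cor:tame}(b), this takes $O(pn\log n)$ bits in all.

Third we give $D(u)\cap B_{j(u)}$ for each $u\notin B_1$. For each $j$, the elements with $j(u)=j$ yield one tame family in the known poset $B_j$ and another in its dual. The slices have $n$ elements in total and the families have at most $n$ members in total. So Corollary~\ref{cor:tame}(a) gives $O(pn\log n)$ bits.

Finally, for $i=2,\dots,m$ in turn, we give for each $u\in B_i$ the two elementary subsets of Proposition~\ref{prop:slicing}(c). By induction the decoder knows the poset $P_{i-1}$, so this takes $O(p\log n)$ bits for each $u$. It then knows the intersection of $D(u)$ with each of $P_{j(u)-1}$, $B_{j(u)}$, $P_{i-1}\sm P_{j(u)}$ and $B_i$. Since $D(u)\subseteq P_i$, it knows the poset $P_i$.

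The whole description has $O(pn\log n)$ bits, which proves the theorem.
\end{proof}

\section{Asymptotics}\label{sec:asymptotics}

In this section we complement Theorem~\ref{thm:upper} with lower bounds. We regard a bipartite graph with designated lower and upper halves as a poset of height at most $2$. Its \textbf{complement} has the same halves and the complementary set of edges between them.

Call a poset \textbf{exceptional} if it or its dual is one of the following five posets of height $2$. Each has three maximal elements, and we list the sets of minimal elements below them:
\begin{gather*}
E_1:\ \{1\},\{1,2\},\{3\};\qquad
E_2:\ \{1\},\{1,2\},\{2,3\};\qquad
E_3:\ \{1\},\{2\},\{1,2,3\};\\
E_4:\ \{1,2\},\{2,3\},\{3,4\};\qquad
E_5:\ \{1\},\{1,2,3\},\{3,4\}.
\end{gather*}
The next result is the known obstruction coming from graphs of large girth; see \cite{allen}.

\begin{prop}\label{prop:girth}
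If $Q$ is neither starlike nor exceptional, then for some $\varepsilon>0$ and all large $n$ there are at least $2^{n^{1+\varepsilon}}$ posets of height at most $2$ on $n$ points that avoid $Q$.
\end{prop}
\begin{proof}
By a theorem of Erd\H{o}s \cite{erdos}, for some $\varepsilon>0$ and all large $n$ there is a graph with $n$ vertices, at least $2n^{1+\varepsilon}$ edges and no cycle of length at most $|Q|$. It has a spanning bipartite subgraph $\Gamma$ with at least half as many edges. If the Hasse diagram of $Q$ contains a cycle, then all spanning subgraphs of $\Gamma$ avoid $Q$. If it does not, then by Appendix~\ref{app:small} every bipartite graph that represents $Q$ has a cycle in its complement. In that case the complements of all spanning subgraphs of $\Gamma$ avoid $Q$.
\end{proof}

\begin{prop}\label{prop:degree}
If $Q$ has $q\ge8$ elements and is not an antichain, then $f_Q(n)\ge n^{(q/16-o(1))n}$.
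\end{prop}
\begin{proof}
Let $d=\lceil q/4\rceil-1$, so that $q/8\le d<q/4$, and let $k=\lfloor n/2\rfloor$. Consider the bipartite graphs of maximum degree at most $d$ with fixed halves of sizes $k$ and $n-k$. Taking unions of $d$ matchings of size $k$ shows that there are at least $(k!)^d/d^{dk}=n^{(d/2-o(1))n}$ of them.

Fix $a<b$ in $Q$. If one of these graphs contains $Q$, then at most $2d$ elements of $Q$, including $a$ and $b$, are comparable to $a$ or to $b$. If the complement of one of them contains $Q$, then at most $2d$ elements of $Q$ are incomparable to both. Since $4d<q$, either all the graphs or all their complements avoid $Q$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $Q$ be a poset that is not exceptional, for instance any poset with at least eight elements. The following are equivalent:
\begin{enumerate}[I.]
\item $f_Q(n)=n^{O(n)}$;
\item the number of $Q$-avoiding posets of height at most $2$ on $n$ points is $n^{O(n)}$;
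\item $Q$ is starlike.
\end{enumerate}
If these conditions fail, then $f_Q(n)\ge2^{n^{1+\varepsilon}}$ for some $\varepsilon>0$ and all large $n$. If they hold, and $Q$ has $q\ge8$ elements and is not an antichain, then
\[
n^{(q/16-o(1))n}\le f_Q(n)\le n^{Cqn}
\]
with $C$ an absolute constant.
\end{theorem}
\begin{proof}
Clearly \textit{I} implies \textit{II}. Proposition~\ref{prop:girth} shows that \textit{II} implies \textit{III}, and gives the bound when \textit{III} fails. If $Q$ is starlike with $q$ elements, then $Q$ or its dual embeds in $T_q+{\bf 1}$. Dual patterns have the same counting function, so Theorem~\ref{thm:upper} gives $f_Q(n)\le n^{Cqn}$. The remaining bound is Proposition~\ref{prop:degree}.
\end{proof}

Antichains must be excluded from the last assertion, since for them $f_Q(n)=n!\,2^{\Theta(n)}$ by \cite{BG}. The equivalence also holds for unlabeled posets, whose numbers differ from the labeled ones by a factor of at most $n!$. Neither Theorem~\ref{thm:upper} nor Proposition~\ref{prop:girth} applies to $E_1,\dots,E_5$, and we do not know whether these patterns have factorial growth. Each is contained in $E_4$ or $E_5$, so factorial bounds for those two would complete the classification.

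\appendix

\section{Forests whose complements are forests}\label{app:small}

We verify that if a bipartite graph and its complement are both forests, then the corresponding poset is starlike or exceptional. This list of graphs is known (see \cite{allen} and \cite[Theorem 1]{AAALZ}). By duality we may assume that the upper half has $s$ vertices and the lower half has $t\ge s$.

If $s\le1$, the poset is starlike. If $s=2$, the absence of $4$-cycles in the two graphs means that at most one lower vertex is adjacent to both upper vertices and at most one is adjacent to neither. So the poset is again starlike. If $s\ge3$, counting edges gives $st\le2(s+t-1)$, that is, $(s-2)(t-2)\le2$. This leaves two cases.
\begin{enumerate}
\item $s=t=3$. One of the two graphs has five edges and is a tree. If this tree is a path, it is $E_2$. Otherwise, up to duality, its upper degrees are $3,1,1$. The two upper leaves have distinct neighbors, since the other graph has no $4$-cycle, so the tree is $E_3$. As posets, the complements of $E_2$ and $E_3$ are $E_1$ and $T_1+{\bf 1}$.
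\item $s=3$ and $t=4$. Both graphs have six edges and are trees, so the lower degrees are $1,1,2,2$. The four lower neighborhoods are distinct, since neither graph has a $4$-cycle. Write those of size two as $\{u,v\}$ and $\{v,v'\}$. If the others are $\{u\}$ and $\{v'\}$, the graph is $E_4$. Otherwise it is $E_5$.
\end{enumerate}

\end{document}
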